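\documentclass[aps,pre,amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Jamming in high dimension beyond the Plefka expansion:\\
the exact range of validity of the TAP free energy of the perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altieri, Franz and Parisi obtained a Thouless-Anderson-Palmer (TAP) free energy for the spherical perceptron from a formal second-order expansion. We determine exactly when it equals the effective potential of a pure state. For Gaussian patterns, at every density, margin and temperature, hard constraints included, we prove that it is a lower bound at all mean positions simultaneously. It is exact if and only if the mean gaps satisfy an explicit condition, which is strictly stronger than Plefka's. Using the recently proved Parisi formula, we show that this condition always holds at equilibrium: even where replica symmetry is broken, the free energy is that of an asymptotic solution of the TAP equations. Close to jamming, at negative margin, we prove that every such solution has an isostatic number of near contacts, which interact logarithmically. Finally we obtain the spectrum of the Hessian without assuming that stiffnesses and patterns are independent.
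\end{abstract}

\maketitle

\section{Introduction}

A dense assembly of hard particles stores no potential energy, and yet it becomes rigid as it approaches jamming. This rigidity is entropic. It is encoded in the effective potential, the free energy as a function of the time-averaged positions. Brito and Wyart argued that near jamming this potential is logarithmic in the mean gaps \cite{BW}, an idea that underlies the theory of vibrations in hard-sphere glasses \cite{DLBW}. The simplest mean-field setting for these questions is the spherical perceptron with negative margin \cite{FP,FPSUZ}.

Altieri, Franz and Parisi (AFP) \cite{AFP} computed the effective potential of this model by stopping a Plefka expansion \cite{Plefka} at second order. From the resulting TAP functional \cite{TAP} they recovered the logarithmic interaction and the vibrational spectrum. The third order was later examined in \cite{Altieri}. These derivations do not control the remainder, and they do not say at which mean positions the functional is correct.

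The total free energy is now understood rigorously. The convex case was solved in \cite{ST}. The replica-symmetry-breaking formula was proved in \cite{OAI1} and, as reported in \cite{CM}, also by Aronow and Lopatto \cite{AL} and by Fu and Sohn. At margin $-1$, the threshold, isostaticity and the critical exponents on the UNSAT side were established in \cite{OAI2}. For the free energy at a prescribed mean position, a complete theory exists when the Hamiltonian is a Gaussian mixed $p$-spin process \cite{CP,BK,Subag,CPS}, which the perceptron Hamiltonian is not. In models built from random patterns, TAP functionals have been used rigorously in replica-symmetric regimes \cite{QS,Huang}, and approximate state centers have been constructed algorithmically under an assumption of no overlap gap \cite{ES}. We know of no earlier proof of the AFP formula in the glassy phase, and of no criterion for its validity. This paper provides both.

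The model is as follows. A configuration $x$ lies on the sphere $|x|^2=N$, with uniform probability measure $\omega$. The $M=\lfloor\alpha N\rfloor$ patterns $\xi^\mu$ are the rows of a standard Gaussian matrix $\xi$. With $A=\xi/\sqrt N$ and $\sigma\in\R$,
\begin{equation}
h_\mu(x)=(Ax)_\mu-\sigma,\qquad Z=\int e^{\sum_\mu u(h_\mu(x))}\,d\omega(x),\qquad u(h)=-\frac\beta2h_-^2 ,
\end{equation}
where $h_-=\max(-h,0)$ and $\beta\in(0,\infty]$. The value $\beta=\infty$ means hard constraints, $e^{u}=\mathbf 1_{h\ge0}$.

Section II states the two main theorems, which are proved in Sections III and IV. Section V treats the logarithmic interaction and Section VI the spectrum. Two technical steps are left to the appendices. Of the recent results above we use only the formula of \cite{OAI1}, and only for statements about equilibrium.

\section{Definitions and main results}

We write $\gamma$ for the standard Gaussian measure in any dimension, $D(\cdot\|\cdot)$ for relative entropy, and $W_1,W_2$ for Wasserstein distances. For a probability density $p$ with respect to $\gamma$, $\Ent p=\int p\log p\,d\gamma$. The letter $C$ denotes constants independent of $N$.

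\emph{The exact potential.} The Legendre transform of $\log Z$ with respect to a linear field is convex in the mean position $m$, because it mixes different states. To describe a single state we forbid macroscopic fluctuations. Let $\mathcal S_\epsilon(m)$ be the set of probability measures $\nu$ on the sphere such that $\langle(n\cdot(x-m))^2\rangle_\nu\le\epsilon^2N$ for every unit vector $n$. Set
\begin{equation}
\Gamma_\epsilon(m)=\inf_{\nu\in\mathcal S_\epsilon(m)}\Big\{D(\nu\|\omega)-\Big\langle\sum_\mu u(h_\mu(x))\Big\rangle_\nu\Big\}\ \ge\ -\log Z .
\label{Gamma}
\end{equation}

\emph{The TAP functional.} Let $q=|m|^2/N$ and $\Delta=1-q$. Once the forces are eliminated, the AFP functional is
\begin{gather}
G(m)=-\frac N2\log\Delta-\sum_\mu w(h_\mu(m)),\\
w(h)=\inf_f\Big\{\phi_\Delta(h-\Delta f)+\frac{\Delta f^2}2\Big\},\qquad
\phi_\Delta(h)=\log\int e^{u(h+\sqrt\Delta z)}d\gamma(z).
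\end{gather}
Let $J=\R$ if $\beta<\infty$ and $J=(0,\infty)$ if $\beta=\infty$. Outside $J$, $w=-\infty$. For $h\in J$ the infimum is attained at a unique force $f=\phi_\Delta'(h-\Delta f)>0$, and
\begin{equation}
p_h(z)=\exp\big[u(h+\sqrt\Delta z)-f\sqrt\Delta z-w(h)\big]
\end{equation}
is a log-concave probability density with respect to $\gamma$. It has mean zero and variance $1-a$, where $a=a(h)=-\Delta\phi''_\Delta(h-\Delta f)\in[0,1)$. Direct computation and Jensen's inequality give
\begin{equation}
w'=f,\quad w''=-\frac{a}{\Delta(1-a)},\quad \partial_\Delta w=-\frac a{2\Delta},\quad
w(h)=\int u(h+\sqrt\Delta z)\,p_h\,d\gamma-\Ent p_h\le u(h).
\label{onegap}
\end{equation}
For $\beta<\infty$ we also have $w(h)\ge\int u(h+\sqrt\Delta z)d\gamma$, so $w$ grows at most quadratically and $f\le C(1+h_-)$. The TAP equations are $\nabla G=0$, where
\begin{equation}
\nabla G(m)=\frac{1-\bar a}{\Delta}\,m-A^{T}f,\qquad \bar a=\frac1N\sum_\mu a(h_\mu(m)).
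\label{grad}
\end{equation}

\emph{Types and stability.} Let $\hat P[h]$ be the empirical law of the entries of $h\in\R^M$, and put
\[
\dist(P,P')=W_1(P,P')+\big|\,\|h_-\|_{L^2(P)}-\|h_-\|_{L^2(P')}\big| .
\]
A sequence $m_N$ has \emph{type} $(q,P)$ if $|m_N|^2/N\to q<1$ and $\dist(\hat P[h(m_N)],P)\to0$. For nonnegative gaps the second requirement is just weak convergence. The TAP free energy of a type is
\begin{equation}
g(q,P)=-\frac12\log\Delta-\alpha\int w\,dP\ \in[0,\infty].
\end{equation}
Let $T_tp(z)=\int p(\sqrt t\,z+\sqrt{1-t}\,z')\,d\gamma(z')$. We call a type \emph{stable} if $g(q,P)<\infty$ and
\begin{equation}
\boxed{\ I(t):=\alpha\int\Ent(T_tp_h)\,dP(h)\ \le\ c(t):=-\frac{t+\log(1-t)}2\qquad\text{for all }t\in[0,1).\ }
\label{stable}
\end{equation}

\begin{theorem}\label{local}
Almost surely the following holds for every type $(q,P)$ and every sequence $m_N$ of that type, however it depends on the patterns. Let $\underline\Gamma$ and $\overline\Gamma$ be the limits as $\epsilon\to0$ of $\liminf_N\Gamma_\epsilon(m_N)/N$ and $\limsup_N\Gamma_\epsilon(m_N)/N$. Then $\underline\Gamma\ge g(q,P)$. If the type is stable, $\underline\Gamma=\overline\Gamma=g(q,P)$. If $g(q,P)<\infty$ and the type is not stable,
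\begin{equation}
\underline\Gamma-g(q,P)\ \ge\ \sup_{0<s,t<1}\frac{1-s}s\,\big[I(st)-c(t)\big]\ >\ 0 .
\label{defect}
\end{equation}
\end{theorem}

\begin{theorem}\label{global}
For all $\alpha>0$, $\sigma\in\R$ and $\beta\in(0,\infty]$, $N^{-1}\log Z$ converges almost surely to a constant $F\in[-\infty,0]$, and
\begin{equation}
\boxed{\ -F=\min\big\{g(q,P):\ (q,P)\text{ is stable and is the type of some sequence}\big\},\ }
\end{equation}
with $\min\emptyset=\infty$. If $F>-\infty$, there is a deterministic minimizing pair $(q_*,P_*)$ with the following property. Almost surely, any minimizers $m_N$ of $G$ on the spheres $|m|^2=q_*N$ have type $(q_*,P_*)$ and satisfy
\begin{equation}
G(m_N)/N\to-F,\qquad |\nabla G(m_N)|/\sqrt N\to0 .
\end{equation}
\end{theorem}

What is new in Theorem \ref{global} is the TAP representation, not the value of $F$. No assumption is made on the pattern of replica symmetry breaking.

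Gaussians minimize $\Ent$ at given variance, so $\Ent(T_tp_h)\ge c(at)$. Letting $t\to0$ shows that (\ref{stable}) implies the Plefka (replicon) condition $\alpha\int a^2dP\le1$.

The converse fails. Take $\beta=\infty$, $m=0$ and $\sigma=-h$ with $h$ large, so that $a^2=e^{-h^2+o(h^2)}$. For $t=0.99$ the event $\{z\le-1.2h\}$ has probability $e^{-0.72h^2+o(h^2)}$ under $\gamma$, and at most $e^{-2h^2}$ under $(T_tp_h)\gamma$. Since relative entropy dominates the squared Hellinger distance, $\Ent(T_tp_h)\ge e^{-0.72h^2+o(h^2)}$. Thus $\alpha=e^{0.9h^2}$ satisfies Plefka's condition and violates (\ref{stable}).

We shall twice use F\"ollmer's representation \cite{Lehec}. A Brownian motion $W$ on $[0,1]$, reweighted by $p(W_1)$, has a drift $v_t$ which is a martingale, and
\begin{equation}
\Ent(T_tp)=\frac12\int_0^t\E v_s^2\,ds .
\label{follmer}
\end{equation}
In particular $I$ is continuous, nondecreasing and convex.

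\section{Exact effective potential of the perceptron}

Almost surely, for large $N$, $\|A\|\le C$ and the rows of $A$ have norm at most $2$. Hence $|h(m)|\le C_0\sqrt N$ whenever $|m|^2\le N$. We write $o_\epsilon(1)$ for a quantity that vanishes when $N\to\infty$ and then $\epsilon\to0$.

\subsection{Decoupling the mean position from the patterns}

The first step adapts the uniform concentration idea of \cite{Subag,CPS}. For an $L\sqrt N$-Lipschitz function $U$ on $\R^M$, define
\[
V_\epsilon(m,h)=\sup_{\nu\in\mathcal S_\epsilon(m)}\big\{\langle U(h+A(x-m))\rangle_\nu-D(\nu\|\omega)\big\},\qquad \bar V_\epsilon(m,h)=\E V_\epsilon(m,h).
\]

\begin{lemma}\label{decouple}
Fix $\epsilon\in(0,1)$. Almost surely, for large $N$ and all $|m|\le\sqrt N$, $|h|\le C_0\sqrt N$,
\[
\bar V_{\epsilon/2}(m,h)-C\sqrt\epsilon\,N\le V_\epsilon(m,h)\le\bar V_{2\epsilon}(m,h)+C\sqrt\epsilon\,N ,
\]
where $C$ does not depend on $\epsilon$.
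\end{lemma}

\begin{proof}
For $\nu\in\mathcal S_\epsilon(m)$ we have $\langle|(A-A')(x-m)|^2\rangle_\nu\le\epsilon^2\|\xi-\xi'\|_F^2$. So $V_\epsilon$ is $L\epsilon\sqrt N$-Lipschitz in $\xi$, and
\begin{equation}
\mathbb P\big(|V_\epsilon-\bar V_\epsilon|>\delta N\big)\le2e^{-\delta^2N/(2L^2\epsilon^2)} .
\label{conc}
\end{equation}
With $\delta=C\sqrt\epsilon$ this survives a union bound over an $(\epsilon\sqrt N/4)$-net of pairs $(m,h)$, which has at most $(C/\epsilon)^{N+M}$ points. Moving to or from the nearest net point costs $\epsilon/4$ in the tolerance and changes $U$ by at most $L(1+\|A\|)\epsilon N/4$. Apply (\ref{conc}) on the net with tolerances $3\epsilon/4$ and $5\epsilon/4$, and use the Borel--Cantelli lemma.
\end{proof}

We use the lemma for rational $\epsilon$, integer $L$, and two families of symmetric functions:
\begin{equation}
U(h)=\sum_\mu u_L(h_\mu)\qquad\text{and}\qquad U(h)=-LN\dist(\hat P[h],\rho).
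\label{families}
\end{equation}
Here $u_L(h)=\sup_{h'}\{u(h')-L|h-h'|\}$ is concave and $L$-Lipschitz, and decreases to $u$. The laws $\rho$ with finite second moment have a countable dense subset, so one null set serves for all of them.

It now suffices to estimate $\bar V_\epsilon(m,h)$ along \emph{deterministic} sequences with $|m|^2/N\to q$ and $\dist(\hat P[h],P)\to0$. Draw $h'_1,\dots,h'_M$ independently from $P$. Since $\bar V_\epsilon$ is symmetric in $h$, we may order $h$ like $h'$, and then $\E|h-h'|_1=o(N)$.

Write $m=|m|n$ and $x=\sqrt N(\tau n+\sqrt{1-\tau^2}\,y)$, where $n\perp y$ are unit vectors. Under $\omega$ the variables $\tau$ and $y$ are independent, $y$ is uniform, and $\tau$ has density proportional to $(1-\tau^2)^{(N-3)/2}$.

\subsection{The planted model and the lower bound}

Let $p_1,\dots,p_M$ be i.i.d.\ random densities in $L^2(\gamma)$ with $\E\Ent p_1<\infty$. In the \emph{planted model} one draws a uniform unit vector $y\in\R^d$, and then independent patterns with laws $p_\mu(\xi^\mu\cdot y)\,d\gamma(\xi^\mu)$. Given the $p_\mu$, the patterns have law
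\[
\mathbb Q=\mathcal Z\gamma,\qquad \mathcal Z=\int\prod_\mu p_\mu(\xi^\mu\cdot y)\,dy .
\]

\begin{lemma}\label{planted}
If $M/d\to\alpha$, then $d^{-1}\E D(\mathbb Q\|\gamma)\to\sup_{0\le t<1}\{\alpha\,\E\Ent(T_tp_1)-c(t)\}$.
\end{lemma}

This is a spherical variant of the formula of \cite{BKMMZ}, and Appendix A proves it directly. The use of planting to decide when an annealed computation is exact follows \cite{CKPZ}.

Take the first function in (\ref{families}), and mark by a superscript $L$ the objects built from $u_L$. Every $\nu\in\mathcal S_\epsilon(m)$ has $\langle(\tau-|m|/\sqrt N)^2\rangle_\nu\le\epsilon^2$. Therefore
\[
D(\nu\|\omega)\ge D(\nu_y\|\omega_y)-\frac N2\log\Delta-o_\epsilon(1)N,\qquad
\big\langle|x-m-\sqrt{N\Delta}\,y|^2\big\rangle_\nu=o_\epsilon(1)N .
\]
Moreover $|\langle x\rangle_\nu-m|\le\epsilon\sqrt N$. We may thus subtract $f\cdot A(x-m)$ from $U$, with $f_\mu=f^L(h'_\mu)\in[0,L]$, at a cost $o_\epsilon(1)N$. Replacing $h$ by $h'$ and maximizing freely over $\nu_y$ gives
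\begin{equation}
\bar V_\epsilon(m,h)/N\le-g^L(q,P)-N^{-1}\E D(\gamma\|\mathbb Q)+o_\epsilon(1).
\label{upperV}
\end{equation}
Here $\mathbb Q$ is the planted law with $p_\mu=p^L_{h'_\mu}$ and $d=N-1$, and we used $\int\log\mathcal Z\,d\gamma=-D(\gamma\|\mathbb Q)$.

The relative entropy in (\ref{upperV}) has its arguments in the opposite order from Lemma \ref{planted}. To compare the two, draw $\xi$ from $\gamma$ and then $y$ from the planted posterior. The relative entropy of this pair with respect to the planted pair is $D(\gamma\|\mathbb Q)$. By rotation invariance $y$ is uniform in both. Given $y$, the planted law of $\xi$ has a log-concave density with respect to $\gamma$, so it satisfies Talagrand's transport inequality \cite{OV}. Applying it at each $y$ and averaging,
\[
W_2(\gamma,\mathbb Q)^2\le2D(\gamma\|\mathbb Q).
\]
Now apply the channel $\xi\mapsto\sqrt s\,\xi+\sqrt{1-s}\,\xi'$, with $\xi'$ an independent Gaussian matrix. It fixes $\gamma$ and sends $\mathbb Q$ to the planted law $\mathbb Q_s$ with densities $T_sp_\mu$. Convexity of $D$ along an optimal coupling yields
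\[
D(\mathbb Q_s\|\gamma)\le\frac{s}{2(1-s)}W_2(\gamma,\mathbb Q)^2\le\frac s{1-s}D(\gamma\|\mathbb Q).
\]
Since $T_tT_s=T_{st}$ and $\Gamma_\epsilon(m)\ge-V_\epsilon(m,h(m))$, the two lemmas give
\[
\underline\Gamma\ge g^L(q,P)+\frac{1-s}s\max\{0,\ I^L(st)-c(t)\}.
\]
Let $L\to\infty$. Then $w^L\downarrow w$, so $g^L\uparrow g$. For $h\in J$ the minimizers $f^L$ converge to $f$, so $p^L_h\to p_h$ in $L^1(\gamma)$. When $g<\infty$, lower semicontinuity and Fatou's lemma give $\liminf I^L\ge I$. This proves $\underline\Gamma\ge g$ and the first inequality in (\ref{defect}). The second follows by taking $s$ close to $1$.

\subsection{Construction of a state for a stable type}

Assume (\ref{stable}). Let $\rho$ be the law of $h+\sqrt\Delta z$, where $h\sim P$ and $z\sim p_h\gamma$. By (\ref{onegap}),
\[
g(q,P)=\Sigma-\alpha\int u\,d\rho,\qquad \Sigma:=-\frac12\log\Delta+\alpha\int\Ent p_h\,dP .
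\]
Fix $\delta\in(0,1)$. Independently for each $\mu$, let $p_\mu=p_{h'_\mu}$ with probability $1-\delta$, and $p_\mu=1$ otherwise. Plant the components of the patterns orthogonal to $n$ with these densities, and let $\langle\cdot\rangle$ denote the posterior of $y$. Lemma \ref{planted} gives $\E D(\mathbb Q\|\gamma)=o(N)$.

We first show that the posterior is a pure state. Add $\lfloor\delta N\rfloor$ further patterns, with the density $p_\circ$ of a centered Gaussian of variance $1/2$. Up to $O(\sqrt N)$ patterns, each of which changes $\E D$ by $O(1)$, the enlarged system is again i.i.d. We have $\Ent(T_tp_\circ)=c(t/2)$ and
\[
(1-\delta)I(t)+\delta\,c(t/2)\le c(t),
\]
so its relative entropy is still $o(N)$.

By the chain rule, each added pattern contributes the mean entropy of its predictive density. These densities form a martingale, so the contributions are nondecreasing. The first one, $\E\Ent\langle p_\circ(\xi\cdot y)\rangle$, must therefore tend to zero. By Pinsker's inequality and the bound $p_\circ\le\sqrt2$, $\langle p_\circ(\xi\cdot y)\rangle\to1$ in $L^2$. Its squared norm is $\langle(1-(y\cdot y')^2/4)^{-1/2}\rangle$, where $y'$ is a second replica. Hence
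\begin{equation}
\E\|\langle yy^T\rangle\|_F^2=\E\langle(y\cdot y')^2\rangle\to0 .
\label{pure}
\end{equation}

Define $\nu$ by drawing $y$ from the posterior and, independently, $\tau$ from $\omega$ conditioned on $|\tau-|m|/\sqrt N|\le N^{-1/2}$. In the planted model it has three properties.
\begin{itemize}
\item By (\ref{pure}), $\nu\in\mathcal S_\epsilon(m)$ with probability tending to one.
\item $\E D(\nu\|\omega)\le N\Sigma+o(N)$, because $\E D(\nu_y\|\omega_y)=M\,\E\Ent p_1-\E D(\mathbb Q\|\gamma)$.
\item A posterior sample is distributed like the planted vector, so the pairs $(h'_\mu,\xi^\mu\cdot y)$ are i.i.d. The empirical law of $h+A(x-m)$ therefore converges in probability, for $\dist$, to a law $\rho_\delta$. This law tends to $\rho$ as $\delta\to0$.
\end{itemize}
Take the second function in (\ref{families}). By Markov's inequality,
\[
V_\epsilon/N\ge-\Sigma-\delta-L\dist(\rho_\delta,\rho)
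\]
with planted probability bounded away from zero. On the other hand, $\mathbb Q(E)\le[D(\mathbb Q\|\gamma)+\log2]/\log(1/\gamma(E))$ for every event $E$. Together with (\ref{conc}), this shows that $V_\epsilon\le\bar V_\epsilon+\delta N$ with planted probability tending to one. Letting $\delta\to0$, we obtain $\liminf\bar V_\epsilon/N\ge-\Sigma$ for all $\epsilon$ and $L$.

We return to the true patterns through Lemma \ref{decouple}. A diagonal argument, with $\epsilon\to0$ and then $L\to\infty$, gives $\epsilon_N\to0$ and measures $\nu_N\in\mathcal S_{\epsilon_N}(m_N)$ such that
\begin{equation}
\limsup_N D(\nu_N\|\omega)/N\le\Sigma,\qquad \big\langle\dist(\hat P[h(x)],\rho)\big\rangle_{\nu_N}\to0 .
\label{state}
\end{equation}
For $\beta<\infty$ the energy per constraint is bounded and continuous for $\dist$, so $\overline\Gamma\le g$. For $\beta=\infty$ we have $g=\Sigma$, but $\nu_N$ may violate $o(N)$ constraints. Appendix B removes these violations at arbitrarily small cost. This completes the proof of Theorem \ref{local}.

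\section{Equilibrium solutions of the TAP equations}

Let $B$ be a standard Brownian motion. For nondecreasing $\zeta:[0,1]\to[0,1]$ put
\[
\lambda(t)=\int_t^1\zeta,\qquad S(\zeta)=\frac12\int_0^1\Big(\frac1{\lambda(t)}-\frac1{1-t}\Big)dt .
\]
The main theorem of \cite{OAI1} states that, for every bounded continuous $\psi$,
\begin{equation}
\lim_N\frac1N\E\log\int e^{\sum_\mu\psi(h_\mu(x))}d\omega=\inf_\zeta\Big\{\alpha\sup_v\E\Big[\psi\Big(B_1-\sigma+\int_0^1\zeta v\,dt\Big)-\frac12\int_0^1\zeta v^2dt\Big]+S(\zeta)\Big\},
\label{parisi}
\end{equation}
where $v$ ranges over progressively measurable controls of finite cost.

The formula extends to $L$-Lipschitz $\psi$. Indeed, clipping the argument of $\psi$ at $\pm k$ changes $\psi(h)$ by at most $Lh^2/k$. Second moments are bounded on both sides, because a control that does better than $v=0$ has $\E\int\zeta v^2\le4L^2$. Gaussian concentration makes the convergence almost sure. We may also require $\zeta=1$ near $1$: raising $\zeta$ to $1$ on $[t,1]$ lowers $S$ and increases the supremum by at most $L^2(1-t)/2$.

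\subsection{The optimal order parameter}

For a distribution function $\zeta$ with $\zeta(q_1)=1$, $q_1<1$, set
\begin{equation}
\Psi(\zeta)=\sup_v\E\Big[\phi_{1-q_1}\Big(B_{q_1}-\sigma+\int_0^{q_1}\zeta v\Big)-\frac12\int_0^{q_1}\zeta v^2\Big],\qquad \mathcal F=\alpha\Psi+S .
\label{Psi}
\end{equation}
The objective is strongly concave and $\phi'_{1-q_1}$ is Lipschitz. The optimal control is therefore the martingale $f_t$ characterized by
\[
f_{q_1}=\phi'_{1-q_1}(X_{q_1}),\qquad X_t=B_t-\sigma+\int_0^t\zeta f\,ds .
\]
Continue it beyond $q_1$ by $f_t=\phi'_{1-t}(X_t)$. By It\^o's formula, $f_t$ and $\phi_{1-t}(X_t)-\frac12\int_{q_1}^tf^2$ are martingales on $[q_1,1)$. Hence $f$ and $\Psi$ do not depend on the choice of $q_1$.

Define $F=\inf_\zeta\mathcal F(\zeta)$. With $u_L$ in place of $u$, (\ref{Psi}) is the supremum in (\ref{parisi}), by the Bou\'e--Dupuis formula \cite{BD} on $[q_1,1]$. As $L\to\infty$ the objectives decrease, and their superlevel sets are weakly compact, so $\Psi^L\downarrow\Psi$. Thus
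\begin{equation}
\limsup_NN^{-1}\log Z\le\inf_LF^L=F .
\label{Fupper}
\end{equation}
By Theorem \ref{local} and (\ref{Gamma}), every stable type of a sequence satisfies $-g\le\liminf N^{-1}\log Z$. This proves Theorem \ref{global} when $F=-\infty$. From now on $F>-\infty$, and we must produce a sequence of stable type with $g=-F$.

Bounding $\phi_{1-q_1}$ by its tangent at $X_{q_1}$ gives
\[
\Psi(\zeta')\le\Psi(\zeta)+\frac12\int(\zeta'-\zeta)\,\E f_t^2\,dt .
\]
At fixed $q_1$ the optimal cost, and hence $\E f_{q_1}^2$, is bounded uniformly in $\zeta$. So $\mathcal F$ is continuous and has a minimizer $\zeta$ subject to $\zeta(q_1)=1$. Moving from $\zeta$ toward any competitor $\zeta'$ yields
\[
\int(\zeta'-\zeta)\,\varphi\,dt\ge0,\qquad \varphi(t):=\alpha\,\E f_t^2-\int_0^t\lambda^{-2} .
\]
In other words, $d\zeta$ is carried by the minimizers of $s\mapsto\int_s^{q_1}\varphi$. Let $q$ be the largest point of its support. Then
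\begin{equation}
\int_s^q\varphi\,dt\ge0\quad(0\le s\le q_1),\qquad\int_0^q\zeta\varphi\,dt=0 .
\label{KKT}
\end{equation}
Since $\varphi(0)>0$, we have $q>0$. Also $\varphi(q)\ge0$, with equality if $q<q_1$.

Below, Stieltjes integrals include an atom at $0$, the integrator being set to zero at time $0^-$. For $Y\in L^2$, with conditional expectations $Y_t$, and for a positive function $\ell$, let $\|Y\|_\ell^2=\int\ell^{-1}\,d\,\E Y_t^2$. Put $\Delta=1-q$ and
\[
H=X_q+\Delta f_q=B_q-\sigma+Y^*,\qquad Y^*=\int_0^q\lambda\,df,\qquad P_*=\mathrm{Law}(H).
\]
Then $w'(H)=f_q$ and $w(H)=\phi_\Delta(X_q)+\Delta f_q^2/2$. Integration by parts and (\ref{KKT}) give
\begin{equation}
\Psi(\zeta)=\E w(H)-\frac12\|Y^*\|_\lambda^2,\qquad
\alpha\|Y^*\|_\lambda^2-\int_0^q\frac{dt}\lambda=\int_0^q\lambda\,d\varphi=\Delta\varphi(q).
\label{norm}
\end{equation}
Consequently
\[
F\le\mathcal F(\zeta)=-g(q,P_*)-\tfrac12\Delta\varphi(q)\le\tfrac12\log\Delta .
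\]
So $q\le1-e^{2F}$, whatever $q_1$ is. Taking $q_1$ larger than this bound, we find that $\zeta$ is a global minimizer, that (\ref{KKT}) holds for all $s<1$, and that
\[
\varphi(q)=0,\qquad g(q,P_*)=-F .
\]
We set $q_*=q$.

\emph{The pair $(q,P_*)$ is stable.} Condition on the path up to time $q$. By the Cameron--Martin formula, $(X_{q+\Delta t}-X_q-\Delta tf_q)/\sqrt\Delta$ is a Brownian motion reweighted by $p_H$. Its drift is $\sqrt\Delta(f_{q+\Delta t}-f_q)$. From (\ref{KKT}), $\varphi(q)=0$ and (\ref{follmer}),
\[
0\ge\int_q^{q+\Delta t}\varphi\,ds=\int_q^{q+\Delta t}\Big[\alpha\,\E(f_s-f_q)^2-\frac1{1-s}+\frac1\Delta\Big]ds=2I(t)-2c(t).
\]

\subsection{Minimizers of the TAP functional}

We now show that $P_*$ occurs on the sphere $|m|^2=qN$. We use a martingale form of (\ref{parisi}), in the spirit of \cite{Mourrat,OAI2}. The map $\mathsf T:v\mapsto\int\zeta v\,dt$ has adjoint $Y\mapsto(Y_t)$, and $\mathsf T\mathsf T^*Y=\int\lambda\,dY_t$. The least value of $\E\int\zeta v^2$ subject to $\mathsf Tv=Y$ is therefore $\|Y\|_\lambda^2$. By Brownian scaling, the limit (\ref{parisi}) on the sphere $|x|^2=RN$ equals
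\begin{equation}
F_R(\psi)=\inf_\ell\sup_Y\Big\{\alpha\,\E\psi(B_R-\sigma+Y)-\frac\alpha2\|Y\|_\ell^2+\frac12\int_0^R\Big(\frac1\ell-\frac1{R-t}\Big)dt\Big\}.
\label{mart}
\end{equation}
Here $\ell$ is concave, nonincreasing, and equal to $R-t$ near $R$.

For Lipschitz $\psi$ let $\mathcal E_N(\psi)=\max_{|m|^2=qN}M^{-1}\sum_\mu\psi(h_\mu(m))$. The sum is $C\sqrt N$-Lipschitz in $m$, and a cap of relative radius $\epsilon$ has measure at least $(\epsilon/3)^N$. Hence, with $R=q+\Delta/b$,
\[
\lim_{b\to\infty}\limsup_N\big|\alpha\,\mathcal E_N(\psi)-F_R(b\psi)/b\big|=0 .
\]

\emph{Lower bound.} For any $\ell$ in (\ref{mart}), the function $\lambda_\epsilon=(1/\lambda+\epsilon/\ell)^{-1}$ is concave and nonincreasing on $[0,q]$. So $-\lambda'_\epsilon$ is a positive mixture of indicators of intervals $[s,q]$, and (\ref{KKT}) gives
\[
\int_0^q\lambda_\epsilon\,d\varphi=-\int_0^q\lambda_\epsilon'\,\varphi\,dt\ge0 ,
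\]
with equality at $\epsilon=0$. The derivative at $\epsilon=0$ is thus nonnegative, which reads $\alpha\|Y^*\|_\ell^2\le\int_0^qdt/\ell$. Choosing $Y=Y^*$ in (\ref{mart}) and using $\ell\le R-t$,
\[
F_R(b\psi)\ge\alpha b\,\E\psi(H+B_R-B_q)+\tfrac12\log(1-q/R).
\]
The logarithm is $o(b)$, so
\begin{equation}
\liminf_N\mathcal E_N(\psi)\ge\E\psi(H).
\label{GSlow}
\end{equation}

\emph{Upper bound.} Let $\tilde w_k(h)=\sup_{h'}\{w(h')-k|h-h'|\}$. This function is concave, decreases to $w$, and has derivative $\min(w',k)$ on $J$. Let $\eta_k=\|(f_q-k)_+\|_2$, which tends to zero. Take $\psi=\tilde w_k+\epsilon\chi$ with $\chi$ 1-Lipschitz.

In (\ref{mart}) choose $\ell=\lambda/b$ on $[0,q]$ and $\ell=R-t$ on $[q,R]$. Write $Y=Y^*+Y'$. Concavity of $\tilde w_k$ and the bound $b\ell\le1$ give
\begin{align*}
\E\psi(B_R-\sigma+Y)&\le\E\psi(H)+\E f_qY'+(\eta_k+\epsilon)\|Y'\|_2+O(b^{-1/2}),\\
\frac1{2b}\|Y\|_\ell^2&\ge\frac12\|Y^*\|_\lambda^2+\E f_qY'+\frac12\|Y'\|_2^2 .
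\end{align*}
By (\ref{norm}), the last term of (\ref{mart}) is at most $b\alpha\|Y^*\|^2_\lambda/2$. Maximizing over $\|Y'\|_2$, we get
\[
\limsup_N\mathcal E_N(\psi)\le\E\psi(H)+\eta_k^2+\epsilon^2 .
\]
Let $P$ be any weak limit point of gap laws on the spheres $|m|^2=qN$. Optimizing over $\chi$ and $\epsilon$ in countable dense families gives
\begin{equation}
\int\tilde w_k\,dP\le\int\tilde w_k\,dP_*+\eta_k^2-\frac14W_1(P,P_*)^2 .
\label{GSup}
\end{equation}
Apply (\ref{GSlow}) and (\ref{GSup}) to maximizers of $\sum_\mu\tilde w_k(h_\mu)$ and let $k\to\infty$. This shows that $\min_mW_1(\hat P[h(m)],P_*)\to0$ on these spheres.

\emph{The same holds for $W_2$.} Fix deterministic vectors $h^*$ with $W_2(\hat P[h^*],P_*)\to0$. With probability at least $1/2$, some $m$ has gaps within $o(1)$ of a permutation of $h^*$, except on a set $E$ of $o(N)$ indices. There are $e^{o(N)}$ such sets, so for one deterministic $E$ this event has probability at least $e^{-o(N)}$.

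The event involves only the patterns outside $E$, and we choose $m$ using only those. The gaps indexed by $E$ are then independent Gaussians, whose squares sum to $o(N)$ with high probability. Hence $\min_mW_2(\hat P[h(m)],P_*)=o(1)$ with probability at least $e^{-o(N)}$. This minimum is $M^{-1/2}$-Lipschitz in $\xi$, so by concentration it tends to zero almost surely.

It follows that
\begin{equation}
\limsup_N\min_{|m|^2=qN}G(m)/N\le g(q,P_*).
\label{minG}
\end{equation}
For $\beta<\infty$ this is immediate from the quadratic growth of $w$. For $\beta=\infty$ see the end of Appendix B.

Now let $m_N$ be minimizers and $P$ a limit point of their gap laws. By (\ref{minG}), $\int\tilde w_k\,dP\ge\int w\,dP_*$. Letting $k\to\infty$ in (\ref{GSup}) forces $P=P_*$ and $G(m_N)/N\to g(q,P_*)=-F$. In particular the nonnegative quantities $-w(h_\mu)$ are uniformly integrable. Since $w\le u$, so are the $(h_\mu)_-^2$. Thus $m_N$ has type $(q,P_*)$. Theorem \ref{local} and (\ref{Fupper}) now give $N^{-1}\log Z\to F$.

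\subsection{The radial equation}

Minimality on the sphere gives $A^Tf=\kappa m_N$, with $\kappa q=N^{-1}\sum_\mu f_\mu(h_\mu+\sigma)$. The terms of this sum are uniformly integrable. For $\beta<\infty$ this follows from $f\le C(1+h_-)$, and for $\beta=\infty$ it is shown in Appendix B. So $\kappa q\to\alpha\,\E f_q(H+\sigma)$. By (\ref{grad}), it remains to prove
\begin{equation}
\alpha\,\E f_q(H+\sigma)=\frac q\Delta\big(1-\alpha\,\E a(H)\big).
\label{radial}
\end{equation}

Let $\zeta_\theta(t)=\zeta(t/\theta)$, with $\theta$ near $1$. By Brownian scaling,
\begin{align*}
\mathcal F(\zeta_\theta)={}&\alpha\sup_v\E\Big[\phi_{1-\theta q}\Big(\sqrt\theta B_q-\sigma+\theta\int_0^q\zeta v\Big)-\frac\theta2\int_0^q\zeta v^2\Big]\\
&+\frac12\log(1-\theta q)+\frac12\int_0^q\frac{\theta\,dt}{\theta\lambda+1-\theta}.
\end{align*}
This is minimal at $\theta=1$. Strong concavity in $v$ allows us to differentiate at fixed $v=f$. Using $2\partial_\Delta\phi_\Delta=\phi_\Delta''+\phi_\Delta'^2$,
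\[
0=\alpha\Big[\frac q\Delta\E a(H)-q\,\E f_q^2+\E f_qB_q+\int_0^q\zeta\,\E f_t^2\,dt\Big]-\frac q\Delta+\int_0^q\lambda^{-2}.
\]
The last integral equals $\alpha\E f_q^2$, because $\varphi(q)=0$. Also $\E f_q(H+\sigma)=\E f_qB_q+\int_0^q\zeta\,\E f_t^2\,dt+\Delta\E f_q^2$. This gives (\ref{radial}) and completes the proof of Theorem \ref{global}.

\section{Logarithmic interaction close to jamming}

Let $\beta=\infty$. Integrating $(h+\sqrt\Delta z)(z+\sqrt\Delta f)$ against $p_h\gamma$ by parts gives the exact identity
\begin{equation}
h\,w'(h)=hf=a(h).
\label{fh}
\end{equation}
Thus $1-a$ measures the departure of $w$ from a logarithm. The function $a$ depends continuously on $h/\sqrt\Delta$ alone, and Gaussian tail bounds give $a\le Ce^{-h^2/(4\Delta)}$.

Moreover, $-w(h)$ is the least relative entropy, with respect to $\mathcal N(h,\Delta)$, of a law on $[0,\infty)$ with mean $h$. The exponential law maximizes differential entropy at given mean, and it is also an admissible trial law. Hence
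\begin{equation}
0\le1+\log\frac h{\sqrt{2\pi\Delta}}-w(h)\le\frac{h^2}{2\Delta}.
\label{log}
\end{equation}
AFP obtained the logarithm by restricting to the regime $h\ll\sqrt\Delta$. We show that the TAP equations force this regime.

\begin{theorem}\label{logthm}
Let $\beta=\infty$ and $\sigma\le0$. Almost surely the following holds for every sequence $m_N$ with positive gaps, $1-|m_N|^2/N\to\Delta\in(0,1/2)$ and $|\nabla G(m_N)|=o(\sqrt N)$. Let $\mathcal C=\{\mu:h_\mu\le\Delta^{1/4}\}$. For large $N$,
\begin{equation}
\Big|\frac{|\mathcal C|}N-1\Big|+\frac1N\sum_{\mu\in\mathcal C}|1-f_\mu h_\mu|+\frac1N\sum_{\mu\notin\mathcal C}f_\mu h_\mu\ \le\ \frac{C_\alpha}{\log(1/\Delta)},
\end{equation}
where $C_\alpha$ depends only on $\alpha$.
\end{theorem}

\begin{proof}
The left side is bounded, so we may assume that $\Delta$ is small. By (\ref{grad}) and (\ref{fh}),
\[
\frac{m\cdot\nabla G}N=\frac{q-\bar a}\Delta-\frac\sigma N\sum_\mu f_\mu .
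\]
Since $\sigma\le0$, this gives $\bar a\ge1-\Delta-o(1)$. The constraints outside $\mathcal C$ contribute at most $C\Delta$ to $\bar a$. Hence $|\mathcal C|\ge\sum_{\mathcal C}a_\mu\ge N(1-C\Delta)$.

For the opposite bound, suppose that some $m$ with $N/2\le|m|^2\le N$ has $k\ge N$ gaps in $[0,\eta]$. Take an $\eta\sqrt N$-net of this shell, with at most $(3/\eta)^N$ points. At the nearest net point the same $k$ gaps have Euclidean norm at most $C\eta\sqrt N$. For a fixed point and fixed indices this has probability at most $(C\eta)^k$. The union bound is $C^N\eta^{k-N}$, which is below $e^{-N}$ once $k-N\ge C'N/\log(1/\eta)$. Using this for dyadic $\eta$ gives $|\mathcal C|\le N(1+C/\log(1/\Delta))$. The two bounds, with $f_\mu h_\mu=a_\mu<1$, prove the claim.
\end{proof}

Now $a\to1$ only if $h/\sqrt\Delta\to0$. So, as $\Delta\to0$, there is one near contact per degree of freedom, and all but a vanishing fraction of them are in the regime where (\ref{log}) is sharp.

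The equilibrium solutions do reach this limit. Let $\alpha>2$ and $\sigma_J=\sup\{\sigma:F>-\infty\}$. Then $\sigma_J\le0$ by Cover's theorem \cite{Cover}, and $\sigma_J>-\infty$ by \v Sid\'ak's inequality \cite{Sidak}. If $F(\sigma_J)$ were finite, Appendix B would give a set of measure at least $e^{-CN}$ on which all gaps exceed a positive constant. This contradicts the definition of $\sigma_J$.

By (\ref{Fupper}), $F$ is upper semicontinuous in $\sigma$, so $F\to-\infty$ as $\sigma\uparrow\sigma_J$. The choice $v=0$ in (\ref{Psi}) gives $F\ge\alpha\,\E\phi_{1-q_*}(B_{q_*}-\sigma)$. Therefore $q_*\to1$ at jamming.

\section{Spectrum of the Hessian}

AFP computed the spectrum by treating the stiffnesses $-w''(h_\mu(m))$ as independent of the patterns. Their resolvent equation holds for all $m$ at once, despite the dependence.

\begin{theorem}\label{spec}
Almost surely, for every sequence with gaps in $J$ and of type $(q,P)$ with $P(J)=1$, the spectral distribution of $\Delta\nabla^2G(m_N)$ converges to a law $\varrho$. For $\Im z>0$ one has $\int(x-z)^{-1}d\varrho(x)=1+s$, where $s$ is the unique solution with $\Im s>0$ of
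\begin{equation}
z=\frac s{1+s}-\alpha\int\frac{a^2s}{1+as}\,dP .
\label{resolvent}
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{onegap}) and (\ref{grad}), up to a matrix of rank at most two,
\[
\Delta\nabla^2G=(1-\bar a)\,\mathrm{Id}+A^TKA,\qquad K=\mathrm{diag}\Big(\frac{a_\mu}{1-a_\mu}\Big).
\]
Truncating the large entries of $K$ is a perturbation of small relative rank. Rounding the others to a finite grid is a perturbation of small norm. This leaves $e^{O(N)}$ possible matrices $K$.

For each of them, $N^{-1}\tr(A^TKA-z)^{-1}$ is a $(C/N)$-Lipschitz function of $\xi$, as in \cite{GZ}. A deviation $\delta$ from its mean has probability at most $4e^{-\delta^2N^2/C}$. By a union bound we may treat $K$ as deterministic. The Marchenko--Pastur equation \cite{SB} for $R=1+s$ then reads
\[
z=1-\alpha\int a\,dP-\frac1R+\alpha\int\frac{a}{1-a+aR}\,dP ,
\]
which is (\ref{resolvent}).
\end{proof}

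Near $s=0$, (\ref{resolvent}) becomes $z=(1-\alpha\int a^2dP)s-(1-\alpha\int a^3dP)s^2+O(s^3)$. Inverting this series shows that $0$ lies outside the support of $\varrho$ when Plefka's inequality is strict. When it is an equality, the density is
\[
\varrho(x)\sim\frac1\pi\Big(\frac{x}{\alpha\int a^2(1-a)\,dP}\Big)^{1/2}\qquad(x\downarrow0).
\]
This is the quadratic law for the density of frequencies, with its prefactor.

\section{Conclusions}

The second-order TAP functional of the perceptron never exceeds the true effective potential at leading order, and it coincides with it exactly on the stable types. Equilibrium always lies in this region, including in the glassy SAT phase arbitrarily close to jamming. There the logarithmic interaction and isostaticity follow from the TAP equations themselves.

The proofs require Gaussian patterns, and they do not cover the many-sphere model also considered in \cite{AFP}. For unstable types we have only bounded the correction from below. We have not proved that the equilibrium state is marginal, nor derived the anomalous spectral exponent predicted in \cite{DLBW,AFP}. By Theorem \ref{spec}, both are now questions about the one-dimensional law $P_*$.

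\appendix

\section{Relative entropy of the planted model}

We prove Lemma \ref{planted}. Put $I(t)=\alpha\,\E\Ent(T_tp_1)$ and $\psi_*=\sup(I-c)\ge0$.

Let the data consist of a Poisson number of patterns with mean $\Lambda$, together with the path $r'y+W_{r'}$, $r'\le r$, where $W$ is a Brownian motion in $\R^d$. Let $K(d,\Lambda,r)$ be the mean relative entropy of the data with respect to their law without signal. Let $\bar y$ and $\mathsf C$ be the posterior mean and covariance of $y$, and put $\tau=|\bar y|^2$. The chain rule and the standard identities of stochastic localization \cite{Eldan} give
\[
\partial_\Lambda K=\E\Ent\langle p(\xi\cdot y)\rangle\in[0,\E\Ent p],\qquad \partial_rK=\tfrac12\E\tau,\qquad\partial_r\E\tau=\E\tr\mathsf C^2 ,
\]
where $p$ is a fresh copy of $p_1$. Poissonization thus changes $K$ by $O(\sqrt d)$. Also, the average of $\E\tr\mathsf C^2$ over any interval of $r$ of length $r_0$ is at most $1/r_0$.

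\emph{Adding a pattern.} Let $\kappa(s)=\E\,p(z)p(z')$, where $z,z'$ are standard Gaussians with correlation $s$. This function is continuous on $[-1,1]$ because $p\in L^2(\gamma)$. We have
\[
\big\|\langle p(\xi\cdot y)\rangle-T_\tau p(\xi\cdot\bar y/|\bar y|)\big\|^2_{L^2(\gamma)}=\big\langle\kappa(y\cdot y')-2\kappa(y\cdot\bar y)+\kappa(\tau)\big\rangle .
\]
Both $y\cdot y'$ and $y\cdot\bar y$ have posterior mean $\tau$ and variance at most $3\|\mathsf C\|_F$. Both densities on the left have norm at most $\|p\|_2$ and entropy at most $\Ent p$. Since $\Ent$ is uniformly continuous on bounded sets of densities in $L^2$, dominated convergence gives
\begin{equation}
|\alpha\,\partial_\Lambda K-\E I(\tau)|\le\eta(\E\tr\mathsf C^2).
\label{addp}
\end{equation}
Here $\eta$ is a concave nondecreasing function, independent of $d$, with $\eta(0^+)=0$.

\emph{Removing a dimension.} Let $v$ be a uniform unit vector orthogonal to $y$. Given $v$, the data are those of the model in dimension $d-1$, together with pure noise. Hence $K(d-1,\Lambda,r)-K(d,\Lambda,r)$ is the mutual information between $v$ and the data.

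Given the data, $(v\cdot\bar y/|\bar y|)^2$ has mean at most $(1-\tau)/(d-1)$. Use the variational formula for relative entropy with the test function $-\frac{\theta d}2(v\cdot\bar y/|\bar y|)^2$. It bounds the mutual information below by $\frac12\E[\log(1+\theta)-\theta(1-\tau)]-o(1)$, for any bounded $\theta\ge0$ depending on the data. Choose $t_0<1$ with $c(t_0)\ge I(1)$, and take $1+\theta=1/(1-\min(\tau,t_0))$. Then
\begin{equation}
K(d-1,\Lambda,r)-K(d,\Lambda,r)\ge\E\,c(\min(\tau,t_0))-o(1)\ge\E I(\tau)-\psi_*-o(1).
\label{remd}
\end{equation}

\emph{Upper bound.} We telescope, as in \cite{ASS}. Poisson laws with means in $[\alpha(d-1),\alpha d]$ are $o(1)$-close in total variation, so $\partial_\Lambda K$ varies by $o(1)$ on this interval. Applying (\ref{addp}) and (\ref{remd}) at $\Lambda=\alpha(d-1)$,
\[
K(d,\alpha d,r)-K(d-1,\alpha(d-1),r)\le\psi_*+\eta(\E\tr\mathsf C^2)+o(1).
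\]
Average over $r\in[0,r_0]$ and sum over the dimension. Since $K$ increases with $r$, $\limsup K(d,\alpha d,0)/d\le\psi_*+\eta(1/r_0)$.

\emph{Lower bound.} Fix $t\in(0,1)$ and let $k/2$ be a subgradient of the convex function $I$ at $t$. Let $\chi(s)$ be the average of $K(d,s\alpha d,(1-s)kd+r)$ over $r\in[0,r_0]$. By (\ref{addp}) and convexity,
\[
\chi'(s)/d\ge I(t)-kt/2-\eta(1/r_0).
\]
At $s=0$ the data include a vector distributed as $\sqrt{kd}\,y+\mathbf z$, with $\mathbf z\sim\gamma$. Its mean square norm is $(1+k)d$, so
\[
\chi(0)/d\ge\tfrac12[k-\log(1+k)]\ge kt/2-c(t).
\]
Finally $\chi(1)\le K(d,\alpha d,0)+r_0/2$. Thus $\liminf K(d,\alpha d,0)/d\ge I(t)-c(t)-\eta(1/r_0)$. Letting $r_0\to\infty$ in both bounds proves the lemma.

\section{Treatment of hard constraints}

We use an inequality of Kashin type (see \cite{LV}). Almost surely, for large $N$,
\begin{equation}
|f|\le C\big(|A^Tf|+|f|_1/\sqrt N\big)\qquad\text{for all }f\in\R^M .
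\label{kashin}
\end{equation}
To prove it, let $j=\lfloor c_0N\rfloor$ with $c_0$ small. By a union bound, every set of $j$ rows of $A$ has least singular value at least $1/2$. Split $f=f'+f''$, where $f'$ keeps the $j$ entries of largest modulus. Then $|f''|\le|f|_1/\sqrt j$ and $|f'|\le2|A^Tf|+2\|A\|\,|f''|$, which gives (\ref{kashin}).

By duality, for every $b\in\R^M$ there is $v$ with $|v|\le C|b|$ and $|Av-b|_\infty\le C|b|/\sqrt N$. Let $\rho$ be carried by $(0,\infty)$, so that $\int(2\delta-h)_+^2d\rho=o(\delta^2)$, and take $b=(2\delta-h)_+$. We obtain $\eta(\delta)\to0$ such that, whenever $\dist(\hat P[h],\rho)$ is small enough, some $v$ satisfies
\begin{equation}
|v|\le\eta\delta\sqrt N,\qquad h_\mu+(Av)_\mu\ge\max(h_\mu,2\delta)-\eta\delta\quad\text{for all }\mu .
\label{open}
\end{equation}

\emph{Repairing the state (\ref{state}).} Fix a large $k$ and then a small $r$, and put $\delta=kr$. Condition $\nu_N$ on the event that (\ref{open}) applies to $h(x)$. This event has probability $1-o(1)$, so (\ref{state}) remains true.

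For $\mathbf z\sim\gamma$ in $\R^N$, let $x'$ be the radial projection of $x+r\mathbf z$ onto the sphere. On the event $|A(\mathbf z-v/r)|_\infty\le k/2$, all gaps of $x+r\mathbf z$ are at least $kr$. This event is a translate of a symmetric intersection of slabs. By the Cameron--Martin formula and \v Sid\'ak's inequality \cite{Sidak}, its probability is at least
\[
e^{-|v|^2/(2r^2)}\,\gamma([-k/4,k/4])^M\ge e^{-\eta'N},
\]
where $\eta'\to0$ when $r\to0$ and then $k\to\infty$.

The conditions $|\mathbf z|\le2\sqrt N$ and $|x\cdot\mathbf z|\le N/(4+4|\sigma|)$ fail with probability at most $e^{-c_1N}$, where $c_1$ does not depend on $k$ or $r$. When they hold, $|\sigma|\,\big||x+r\mathbf z|/\sqrt N-1\big|\le r$. So, with probability at least $e^{-\eta'N}/2$,
\[
|x'-x|\le4r\sqrt N\qquad\text{and}\qquad h_\mu(x')\ge r/2\quad\text{for all }\mu .
\]
For each $x$, condition $\mathbf z$ on this event, and let $\nu'$ be the law of $x'$. The unconditioned kernel $x\mapsto x'$ preserves $\omega$. The chain rule and data processing therefore give $D(\nu'\|\omega)\le N(\Sigma+\eta'+o(1))$. Moreover $\nu'\in\mathcal S_{5r}(m_N)$ for large $N$, and $\nu'$ violates no constraint. Hence $\overline\Gamma\le\Sigma=g$.

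\emph{Proof of (\ref{minG}).} Take points $m$ on the sphere $|m|^2=qN$ whose gap laws tend to $P_*$ in $W_2$. Apply (\ref{open}) with $\rho=P_*$, and rescale $m+v$ back to that sphere. The scale factor is $1+O(\eta\delta)$, so the new gaps are at least $(1-C\eta)\max(h_\mu,2\delta)$. By (\ref{fh}), $w((1-C\eta)h)\ge w(h)+\log(1-C\eta)$. The function $w(\max(h,2\delta))$ is bounded, continuous and at least $w(h)$. Letting $N\to\infty$ and then $\delta\to0$ gives (\ref{minG}).

\emph{Uniform integrability of the forces.} At a minimizer, $A^Tf=\kappa m$, and $f_\mu h_\mu<1$ gives $|\kappa|\le C(1+|f|_1/N)$. By (\ref{kashin}), $|f|\le C(\sqrt N+|f|_1/\sqrt N)$. For every $k$,
\[
|f|_1\le kM+|f|\,\sqrt{\#\{\mu:f_\mu>k\}} .
\]
The gap laws converge to $P_*$, which is carried by $(0,\infty)$. So the fraction of forces above $k$ is small when $k$ is large, and the last term can be absorbed. Hence $|f|\le C\sqrt N$, and $f_\mu(h_\mu+\sigma)=a_\mu+\sigma f_\mu$ is uniformly integrable.

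\begin{thebibliography}{99}
\bibitem{BW} C. Brito and M. Wyart, Europhys. Lett. \textbf{76}, 149 (2006).
\bibitem{DLBW} E. DeGiuli, E. Lerner, C. Brito and M. Wyart, Proc. Natl. Acad. Sci. USA \textbf{111}, 17054 (2014).
\bibitem{FP} S. Franz and G. Parisi, \emph{The simplest model of jamming}, arXiv:1501.03397.
\bibitem{FPSUZ} S. Franz, G. Parisi, M. Sevelev, P. Urbani and F. Zamponi, SciPost Phys. \textbf{2}, 019 (2017).
\bibitem{AFP} A. Altieri, S. Franz and G. Parisi, J. Stat. Mech. (2016) 093301, arXiv:1607.00966.
\bibitem{Plefka} T. Plefka, J. Phys. A \textbf{15}, 1971 (1982).
\bibitem{TAP} D. J. Thouless, P. W. Anderson and R. G. Palmer, Phil. Mag. \textbf{35}, 593 (1977).
\bibitem{Altieri} A. Altieri, \emph{Higher order corrections to the effective potential close to the jamming transition in the perceptron model}, arXiv:1709.01288.
\bibitem{ST} M. Shcherbina and B. Tirozzi, Commun. Math. Phys. \textbf{234}, 383 (2003).
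\bibitem{OAI1} OpenAI, \emph{The free energy of the spherical random perceptron}, preprint (September 2026), github.com/openai/math.
\bibitem{CM} H.-B. Chen and J.-C. Mourrat, \emph{On Hamilton--Jacobi equations and perceptron models}, arXiv:2611.20870.
\bibitem{AL} P. M. Aronow and P. Lopatto, \emph{The negative spherical perceptron: capacity, isostatic jamming, and full replica symmetry breaking}, preprint (2026), cited here through \cite{CM}.
\bibitem{OAI2} OpenAI, \emph{Microscopic jamming in the negative spherical perceptron}, preprint (September 2026), github.com/openai/math.
\bibitem{CP} W.-K. Chen and D. Panchenko, Commun. Math. Phys. \textbf{362}, 219 (2018).
\bibitem{BK} D. Belius and N. Kistler, \emph{The TAP-Plefka variational principle for the spherical SK model}, arXiv:1802.05782.
\bibitem{Subag} E. Subag, \emph{Free energy landscapes in spherical spin glasses}, arXiv:1804.10576.
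\bibitem{CPS} W.-K. Chen, D. Panchenko and E. Subag, \emph{The generalized TAP free energy}, arXiv:1812.05066.
\bibitem{QS} J. Qiu and S. Sen, \emph{The TAP free energy for high-dimensional linear regression}, arXiv:2203.07539.
\bibitem{Huang} B. Huang, \emph{Capacity threshold for the Ising perceptron}, arXiv:2404.18902.
\bibitem{ES} A. El Alaoui and M. Sellke, J. Stat. Phys. \textbf{189}, 27 (2022).
\bibitem{Lehec} J. Lehec, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{49}, 885 (2013).
\bibitem{BKMMZ} J. Barbier, F. Krzakala, N. Macris, L. Miolane and L. Zdeborov\'a, Proc. Natl. Acad. Sci. USA \textbf{116}, 5451 (2019).
\bibitem{CKPZ} A. Coja-Oghlan, F. Krzakala, W. Perkins and L. Zdeborov\'a, Adv. Math. \textbf{333}, 694 (2018).
\bibitem{OV} F. Otto and C. Villani, J. Funct. Anal. \textbf{173}, 361 (2000).
\bibitem{BD} M. Bou\'e and P. Dupuis, Ann. Probab. \textbf{26}, 1641 (1998).
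\bibitem{Mourrat} J.-C. Mourrat, \emph{Un-inverting the Parisi formula}, arXiv:2308.10715.
\bibitem{Cover} T. M. Cover, IEEE Trans. Electron. Comput. \textbf{EC-14}, 326 (1965).
\bibitem{Sidak} Z. \v Sid\'ak, J. Amer. Statist. Assoc. \textbf{62}, 626 (1967).
\bibitem{GZ} A. Guionnet and O. Zeitouni, Electron. Commun. Probab. \textbf{5}, 119 (2000).
\bibitem{SB} J. W. Silverstein and Z. D. Bai, J. Multivariate Anal. \textbf{54}, 175 (1995).
\bibitem{Eldan} R. Eldan, Probab. Theory Relat. Fields \textbf{176}, 737 (2020).
\bibitem{ASS} M. Aizenman, R. Sims and S. L. Starr, Phys. Rev. B \textbf{68}, 214403 (2003).
\bibitem{LV} Yu. Lyubarskii and R. Vershynin, IEEE Trans. Inf. Theory \textbf{56}, 3491 (2010).
\end{thebibliography}

\end{document}
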